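\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amscd, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\Bmu}{{\rm B}\mu_p}
\newcommand{\Si}{\Sigma^{\infty}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Motivic Kahn--Priddy Theorem at the Characteristic}
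\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a motivic Kahn--Priddy theorem at the prime $p$ over every field of characteristic $p$. The classifying space of $\Z/p$ is contractible in this setting, and its role is taken by that of the infinitesimal group scheme $\mu_p$. For every compact pointed motivic space, the image of the transfer of the universal $\mu_p$-torsor is exactly the $p$-primary torsion in stable cohomotopy.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
\vskip .2cm
2. The motivic Kahn--Priddy theorem
\vskip .2cm
3. Gysin maps and the transfer associated to $\mu_p$-torsors

\section{\bf Introduction}

In 1972 Kahn and Priddy (see \cite{KP}) showed that the transfer from the classifying space of $\Z/p$ to the sphere spectrum maps onto the $p$-primary part of the stable homotopy groups of spheres in positive degrees. Soon afterwards Segal (see \cite{Seg}) gave an approach through operations in stable cohomotopy. In its modern form, that approach shows that $x^p-x$ lies in the image of the transfer for every class $x$.

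\vskip .2cm
This paper concerns the corresponding question in motivic homotopy theory. Hornbostel (see \cite{Hor}) showed that an analogue using the simplicial classifying space fails. Balderrama (see \cite{Bal}) recently proved a motivic Kahn--Priddy theorem using the \'etale classifying space of $\Z/p$, over any base on which $p$ is invertible. This leaves open the case where $p$ is the characteristic of the base field. In that case the statement has to change, because the \'etale classifying space of $\Z/p$ is $\A^1$-contractible (see \cite[\S 4, Proposition 3.3]{MV}). The proof has to change as well, because it relies on the motivic Adams isomorphism for a group of invertible order.

\vskip .2cm
Let $k$ be a field of characteristic $p>0$, and let $\one$ denote the sphere spectrum in the motivic stable homotopy category $\SH(k)$. For a pointed motivic space $\X$, put $\pi^0(\X)=[\Si\X,\one]$. Let $\Bmu$ be the geometric classifying space of $\mu_p$. The universal $\mu_p$-torsor is purely inseparable. Nevertheless it is finite syntomic, with trivial virtual tangent bundle, and so it has a transfer $\tau_+:\Si_+\Bmu\to\one$: see Definition~\ref{def.transfer}. We identify $\Si\Bmu$ with the fiber of the projection $\Si_+\Bmu\to\one$, and write
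\begin{equation}\label{tau}
\tau:\Si\Bmu\to\one
\end{equation}
for the restriction of $\tau_+$.

\begin{theorem}\label{main}
(The motivic Kahn--Priddy theorem at the characteristic.) Let $k$ be any field of characteristic $p>0$.
\begin{enumerate}[\rm(i)]
\item For every compact pointed motivic space $\X$ over $k$, the image of
\[\tau_*:[\Si\X,\Si\Bmu]\to\pi^0(\X)\]
is the $p$-primary torsion subgroup of $\pi^0(\X)$.
\item For all integers $a\ge b\ge 0$ with $(a,b)\ne(0,0)$, the map
\[\tau_*:\pi_{a,b}(\Si\Bmu)\to\pi_{a,b}(\one)\otimes\Z_{(p)}\]
is a split surjection of abelian groups. The corresponding map of Nisnevich homotopy sheaves is an epimorphism.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. Statement (i) applies in particular to $\X=S^{a,b}\wedge U_+$, for $a\ge b\ge0$ and $U$ smooth of finite type over $k$. Together with \cite{Bal}, it provides a Kahn--Priddy theorem for every prime over every field.
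\vskip .1cm \noindent
2. When $p$ is invertible, \cite{Bal} lifts $x\mapsto x^p-x$ through the transfer on the whole space $\Omega^\infty\one$. We obtain lifts on each compact space, and we do not show that they can be chosen compatibly. Accordingly, the splittings in (ii) are not claimed to be natural.
\vskip .1cm \noindent
3. Bachmann and Hopkins (see \cite{BHo}) have recently studied motivic Eilenberg--Mac Lane spaces at the characteristic and computed the dual Steenrod algebra there. They point out that \'etale norms are inadequate for describing power operations in characteristic $p$. Our proof is geometric, and does not use their computations.
\end{remarks}

\vskip .2cm
{\it The main ideas of the proof, and the plan of the paper, are as follows.} We follow the strategy of \cite{Seg} and \cite{Bal} in studying $x^p-x$. By the theory of framed correspondences it is enough to consider the class $x$ of a finite framed scheme $Z$. Proposition~\ref{key} asserts that $x^p-x$ then lies in the image of $\tau_+$, and Theorem~\ref{main} is deduced from it at the beginning of section 2.

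The rest of section 2 proves Proposition~\ref{key}. In place of the cyclic power of $Z$, we use the scheme of maps to $Z$ from the divisors
\[t^p-\beta^{p-1}t=c\]
in the affine line. These are torsors under the Tate--Oort group scheme (see \cite{TO}) which degenerates $\Z/p$ to $\alpha_p$. Such a map is given by polynomials of degree less than $p$. Consequently translations act freely on the non-constant maps, and the stabilizers for the dilation action on the quotient have order prime to $p$. We then compute one $\Gm$-equivariant integral in two ways. Fixed point localization, in the style of \cite{Qu}, expresses it in terms of $x$ and $x^p$. The free action of translations shows that it is divisible by the class of the polynomial $t^p$. Section 3 contains the facts on Gysin maps that we need, and shows that this divisibility produces a lift to $\Bmu$. (Related weighted blow-ups appear in work on $\alpha_p$- and $\Z/p$-quotient singularities: see \cite{PRY}.)

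\subsection{Basic assumptions and terminology}\label{basic}
Apart from $\Spec k$ and schemes over it, all schemes are separated and of finite type over $\Fp$. For a scheme $X$, $\pi^0(X)$ denotes the commutative ring of endomorphisms of the unit of $\SH(X)$. For smooth $X$ this is $[\Si_+X,\one]$. A subscript $(p)$ denotes localization at $p$. We will use the following results.

\begin{enumerate}[\rm(F1)]
\item Over a field, the homotopy sheaves $\underline\pi_{a,b}(\one)$ vanish for $a<b$, and $\underline\pi_{0,0}(\one)$ is the unramified Grothendieck--Witt sheaf: see \cite{Mo05}, \cite{Mo12} and \cite[Theorem 10.12]{BH}. Let $\underline I$ be the kernel of the rank map. For a field $F$ of characteristic $p$, the ideal $I(F)$ is nil and is killed by $4$. Moreover $\GW(\Fp)$ is $\Z\oplus\Z/2$ for $p$ odd and $\Z$ for $p=2$. Thus $\GW(\Fp)_{(p)}=\Z_{(p)}$, and every element of $\GW(\Fp)$ of rank $p$ is $p$ times a unit.
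\item In positive characteristic, the rationalization of $\one$ represents rational motivic cohomology: see \cite[\S 16.2]{CD}. Hence the groups $\pi_{a,b}(\one)$ and the sheaves $\underline\pi_{a,b}(\one)$ are torsion for $a\ge b\ge0$, $(a,b)\neq(0,0)$.
\item A map in $\SH(X)$ is an equivalence if it is so at all points of $X$: see \cite[Proposition B.3]{BH}. By (F1), an element of $\pi^0(X)$ of rank $1$ at every point is therefore a unit.
\item A universal homeomorphism of $\Fp$-schemes induces an equivalence on $\SH(-)[1/p]$: see \cite[Theorem 2.1.1]{EK}.
\end{enumerate}

\subsection{\bf Classifying spaces and framed Hilbert schemes}\label{models}
On $\PP^N$ let $L=\cO(1)$ and $\Lambda=\cO(-1)$. We use the same symbol for a vector bundle and its total space, and $\Lambda^p$, $L^m$ denote tensor powers. Put
\[E_N=\Lambda-0=\A^{N+1}-0,\qquad B_N=\Lambda^p-0.\]
The $p$-th power map $\rho:\Lambda\to\Lambda^p$ restricts to a $\mu_p$-torsor $E_N\to B_N$. The space $\Bmu$ is the colimit of the $B_N$, pointed by the image of $(1,0,\dots,0)$.

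\begin{definition}\label{def.framed}
Let $X$ be a smooth affine $\Fp$-scheme. A {\it framed scheme} over $X$ consists of a map $\varphi:\A^n_X\to\A^n_X$ over $X$ and an open and closed subscheme $Z$ of $\{\varphi=0\}$ which is finite over $X$. Its {\it class} $x\in\pi^0(X)$ is obtained by pulling back the Thom class along $\varphi$, taking the component supported on $Z$, and pushing forward to $X$.
\end{definition}

Let ${\rm Hilb}^{\rm fr}_d(\A^n)$ be the Hilbert scheme of local complete intersections of degree $d$ in $\A^n$ with a basis of the conormal sheaf. It is smooth and quasi-projective: see \cite[\S 5.1]{EHK1}. A map to it from a smooth affine scheme $X$ gives a framed scheme over $X$, by lifting the basis to the ideal of the subscheme. Let $Q_0\subset\Omega^\infty\one$ denote the part of rank $0$, and let $h\in\GW(\Fp)$ be the hyperbolic plane.

\begin{theorem}\label{hilb}
{\rm (See \cite[Theorem 1.5]{BEH}, and \cite[\S 3]{EHK2} for the description of the maps.)}
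Over $\Fp$ there is a sequence $H_1\to H_2\to\cdots$, with $H_i={\rm Hilb}^{\rm fr}_{2i}(\A^{n_i})$, whose colimit is motivically equivalent to $Q_0$. The map $H_i\to Q_0$ corresponds to the class of the universal family minus $ih$.
\end{theorem}

\section{\bf The motivic Kahn--Priddy theorem: proof of Theorem~\ref{main}}

For a smooth $\Fp$-scheme $X$, let $J(X)\subset\pi^0(X)_{(p)}$ be the image of $[\Si_+X,\Si_+\Bmu]_{(p)}$ under $\tau_+$. It is an ideal, and it is preserved by pull-back along stable maps. The restriction of $\tau_+$ to the base point has rank $p$, so
\begin{equation}\label{J}
J(X)=p\,\pi^0(X)_{(p)}+{\rm im}(\tau_*).
\end{equation}
The key result is the following.

\begin{proposition}\label{key}
Let $x$ be the class of a framed scheme over a smooth affine $\Fp$-scheme $X$. Then $x^p-x\in J(X)$.
\end{proposition}

We first explain how Theorem~\ref{main} follows from it.

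\begin{proposition}\label{rank0}
Let $X$ be a smooth $\Fp$-scheme and let $y\in\pi^0(X)_{(p)}$ have rank $0$. Then $y\in p^j\pi^0(X)_{(p)}+{\rm im}(\tau_*)$ for every $j\ge1$.
\end{proposition}
\begin{proof}
Let $y_i\in\pi^0(H_i)_{(p)}$ be the class of $H_i\to Q_0$. Choose an affine scheme which is a vector bundle torsor over $H_i$ (Jouanolou's device). Pull-back to it is an isomorphism in every motivic cohomology theory, and takes $y_i$ to $x-2i$, with $x$ the class of a framed scheme. Now $(x-2i)^p-(x-2i)\equiv x^p-x$ modulo $p$. Proposition~\ref{key} therefore gives $y_i(1-y_i^{p-1})\in J(H_i)$. The second factor is a unit by (F3), so $y_i\in J(H_i)$.

After multiplying by an integer prime to $p$, the class $y$ comes from a map $X\to Q_0$. By Theorem~\ref{hilb} and compactness, it is then pulled back from some $y_i$. Hence $y\in J(X)$, and by \eqref{J} we may write $y=py'+\tau_*(z)$. The element $z$ is torsion by Proposition~\ref{cells}. So $y'$ again has rank $0$, and we may iterate.
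\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}.} (i) By Proposition~\ref{cells}, the group $[\Si\X,\Si\Bmu]$ is $p$-primary torsion. It remains to lift a $p$-primary torsion class $y\in\pi^0(\X)$, and it suffices to do so after localizing at $p$.

We first reduce to $k=\Fp$. The assertion passes to retracts, so we may assume that $\X$ is a finite colimit of spaces $U_+$ with $U$ smooth. The field $k$ is a filtered colimit of smooth $\Fp$-algebras. By continuity (see \cite[Appendix C]{Hoy}), $\X$ and $y$ descend to a compact space $\X_A$ and a $p$-primary torsion class over one such algebra $A$. For the smooth map $f:\Spec A\to\Spec\Fp$ and any $E\in\SH(\Fp)$, we have $[\Si\X_A,f^*E]=[\Si f_\sharp\X_A,E]$. So it suffices to treat the compact pointed space $f_\sharp\X_A$ over $\Fp$.

Now let $k=\Fp$. Being torsion, $y$ has rank $0$ and defines a pointed map $\X\to Q_0$. {\it We claim that the induced map $\Si\X\to\Si Q_0$ is rationally zero.} By (F2), each component of each Nisnevich stalk of $Q_0$ is an infinite loop space with torsion homotopy groups. Hence $Q_0\to\underline I$ is a rational homology equivalence on stalks, and $\Si Q_0\to\Si\underline I$ is a rational equivalence. If $p$ is odd, the composite $\X\to\underline I$ is killed by both $4$ and a power of $p$. It is therefore zero, which proves the claim.

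If $p=2$, consider the absolute Frobenius, which acts naturally on all presheaves on smooth $\mathbb F_2$-schemes. By (F4) it induces a rational equivalence on the suspension spectrum of a representable presheaf, and hence on that of any presheaf. It acts as zero on the unramified sheaf $\underline I$, since $\langle u^2\rangle=1$. Thus $\Si\underline I$ is rationally trivial, and the claim holds in this case too.

Compose with the splitting $\Si Q_0\to\Si_+Q_0$. By Theorem~\ref{hilb} and compactness, the resulting map factors through a {\it torsion} map $g:\Si\X\to\Si_+H_i$ for some $i$, and $y=g^*y_i$. After localizing at $p$ we have $p^jg=0$ for some $j$. By Proposition~\ref{rank0}, $y_i=p^jy'+\tau_*(z)$. Therefore $y=\tau_*(g^*z)$.

\vskip .1cm
(ii) Surjectivity, for groups and for sheaves, follows from (i) and (F2). If $a=b$, the source is an $\Fp$-vector space by Proposition~\ref{cells}, so the map splits. Let $a>b$. By the same proposition the source has bounded exponent. Hence so does the target, which is therefore a direct sum of cyclic groups. It is enough to lift an element $y$ of order $p^j$ to an element killed by $p^j$. Let $\X$ be the cone of the degree $p^j$ self-map of the space $S^{a,b}$. Then $y$ extends to a class in $\pi^0(\X)$, a group killed by $p^{2j}$. Lift this class using (i). The restriction of the lift to $S^{a,b}$ is killed by $p^j$, as required. \qed

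\vskip .2cm
The remainder of this section proves Proposition~\ref{key}. Fix a framed scheme $(Z\subset\A^n_X,\varphi)$ over $X=\Spec A$, with $n\ge1$ and with class $x$.

\subsection{\bf Maps from Artin--Schreier divisors}
Put
\[\wp(t)=t^p-\beta^{p-1}t=\prod_{j\in\Fp}(t-j\beta).\]
This polynomial is additive in $t$. Its kernel $G\subset\Ga$ is a finite locally free group scheme of order $p$ over the line $\A^1_\beta$.

Let $\cF=\A^n\times V$ be the affine space over $\Fp$ of $n$-tuples of polynomials of degree less than $p$. We write its points as
\[f=f_0+g,\qquad g=f_1t+\dots+f_{p-1}t^{p-1}\in V,\qquad f_i\in\A^n.\]
Let $\Phi(\beta,c,f)\in\cF$ be the remainder of $\varphi(f(t))$ on division by $\wp(t)-c$. Define
\[R\subset\A^1_\beta\times\A^1_c\times\cF\times X\]
to be the open and closed subscheme of $\{\Phi=0\}$ on which $f$ maps the divisor $\{\wp(t)=c\}$ into $Z$. Let $S=R\cap\{c=0\}$. A superscript $\circ$ will denote the open subscheme where $g\ne0$.

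We let $\Gm$ act by giving the coordinates of $f_i$ weight $i$, $\beta$ weight $-1$ and $c$ weight $-p$. The coefficient of $t^i$ in $\Phi$ then has weight $i$. The group $\Ga$, with coordinate $v$ of weight $-1$, acts on $R$ by
\begin{equation}\label{action}
v\cdot(\beta,c,f(t))=(\beta,\,c+\wp(v),\,f(t-v)).
\end{equation}
The subgroup $G$ preserves $S$, and acts in the same way on $Y=\A^1_\beta\times\cF$.

\begin{lemma}\label{invariants}
\begin{enumerate}[\rm(i)]
\item The action of $G$ on $Y^\circ$ is free.
\item There are $G$-invariant functions $w_1,\dots,w_r$ on $Y$, homogeneous of a common weight $m>0$ prime to $p$, whose common zero set is $\{g=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider a point of $Y^\circ$ over a local ring, and suppose $f(t-v)=f(t)$. Let $j\ge1$ be the largest index for which some coordinate of $f_j$ is a unit. The coefficient of $t^{j-1}$ in $f(t-v)-f(t)$ is $-v(jf_j+\cdots)$, where the omitted terms are multiples of the $f_i$ with $i>j$. Since $j<p$, one coordinate of the expression in parentheses is a unit. So $v=0$.

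(ii) Every function of positive weight vanishes where $g=0$. Let $y=(\beta,f)$ be a geometric point of $Y^\circ$ with residue field $\kappa$, and let $d$ be the degree of $f$, so that $0<d<p$. Choose a coordinate of $f_d$ which is nonzero at $y$. It is constant on the orbit of $y$. Its norm $\nu$ under $G$ is therefore an invariant function of weight $pd$ with $\nu(y)\neq0$. The affine open subscheme $U=\{\nu\ne0\}$ lies in $Y^\circ$. By (i), $U\to\Spec\cO(U)^G$ is a $G$-torsor: see \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.

Suppose that every homogeneous element of $\cO(U)^G$ of weight prime to $p$ vanishes at $y$. Then, over $\kappa[\lambda]/(\lambda^p-1)$, the points $y$ and $\lambda\cdot y$ have the same image in the quotient. So $f(\lambda t)=f(t-v)$ for some $v$. Comparing coefficients of $t^d$ gives $\lambda^d=1$, which is false in this ring.

Hence some homogeneous invariant on $U$ of weight prime to $p$ is nonzero at $y$. Multiplying it by a large power of $\nu$ makes it regular on $Y$ and of positive weight, and the weight remains prime to $p$. Finitely many such functions have no common zero on $Y^\circ$. Suitable powers of them have a common weight prime to $p$.
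\end{proof}

We fix such functions $w=(w_1,\dots,w_r)$, depending only on $n$ and $p$. Since $S^\circ$ is quasi-affine, Lemma~\ref{invariants}(i) and the theorem just cited give a $G$-torsor
\[q:S^\circ\to W,\]
with $W$ quasi-affine and of finite type. The $\Gm$-action and the functions $\beta$ and $w$ descend to $W$. By \eqref{action}, the action map $\Ga\times S^\circ\to R^\circ$ is the base change of the $G$-torsor $\wp:\Ga\to\Ga$ along $c$. Thus $R^\circ$ is the $\Ga$-torsor associated to $q$, and we obtain a $\Gm$-equivariant $\Ga$-torsor
\begin{equation}\label{torsor}
\pi:R^\circ\to W,\qquad \pi|_{S^\circ}=q.
\end{equation}

\subsection{\bf Compactifying the parameter $\beta$}
Write $Z^p$ for the $p$-fold fiber product of $Z$ over $X$. When $\beta$ is invertible, the evaluation map $f\mapsto(f(j\beta))_{j\in\Fp}$ is a linear isomorphism $\cF\to\A^{np}$. For $c=0$ it carries $\Phi$ to $\varphi\times\dots\times\varphi$. Therefore
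\begin{equation}\label{generic}
S\cap\{\beta\neq0\}\cong(\A^1_\beta-0)\times Z^p,
\end{equation}
with $\Gm$ acting trivially on $Z^p$. Let $M$ be obtained by gluing $S$ and $S'=\A^1_u\times Z^p$ along \eqref{generic}, with $u=\beta^{-1}$. It is affine over $\PP^1\times X$. Put $M_0=\{\beta=0\}\subset S$ and $M_\infty=\{u=0\}=Z^p$.

On \eqref{generic} each $w_j$ is $u^m$ times a function on $Z^p$. So $w$ extends to $M$, and $\{w\ne0\}=S^\circ$.

\begin{lemma}\label{proper}
The map $w:M\to\A^r_X$ is proper.
\end{lemma}
\begin{proof}
It suffices to show that $M\to\PP^1\times\A^r_X$ is finite. This is clear over $\A^1_u$. Let $C\subset\cO(S)$ be the sum of the homogeneous parts of nonnegative weight. Since $\cO(S)=C[\beta]$, it is enough to show that $C$ is finite over $A[w]$.

The points $f(j\beta)$ lie in $Z$, so their coordinates are integral over $A$. Inverting a Vandermonde matrix over $\Fp$, we see that the coordinates of $\beta^if_i$ are integral over $A$ for $0\le i<p$. By Gordan's lemma, the $A$-algebra $C$ is generated by the coordinates of $f_0$ and finitely many elements $\beta^j\gamma$, where $\gamma$ is a monomial in the coordinates of $g$ of weight $e>0$, and $j\le e$. The identity
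\[(\beta^j\gamma)^e=(\beta^e\gamma)^j\gamma^{e-j}\]
shows that these are integral over $A[g]$. So $C$ is finite over $A[g]$.

By Lemma~\ref{invariants}(ii), every coordinate of $g$ has a power in the ideal $(w)\cO(S)$. By homogeneity, a sufficiently high power lies in $(w)C$. Hence $C/(w)$ is finite over $A$. The graded Nakayama lemma now shows that $C$ is finite over $A[w]$.
\end{proof}

\subsection{\bf An equivariant integral}
Put $N=r+1$ and $B=\PP^N\times X$, and let $z_0,\dots,z_N$ be the homogeneous coordinates on $\PP^N$. {\it From now on we replace each $\Gm$-scheme over $X$ by the associated fiber bundle over $B$, without changing notation.} A function of weight $i$ thereby becomes a map to $L^i$. The lines $\A^1_\beta$, $\A^1_c$ and $\A^1_u$ become $\Lambda$, $\Lambda^p$ and $L$, and \eqref{torsor} becomes a $\Lambda$-torsor.

We use the $p$-local Borel--Moore groups $H(-;\xi)$ over $B$ and the operations recalled in section~\ref{BM}. Let $\mathbf a=e(\Lambda)$ be the Euler class. The twists $L$ and $L^m$ are identified with $\Lambda$ by Lemma~\ref{twists}. The symbol $\doteq$ denotes equality up to a unit of $\pi^0(\PP^N)_{(p)}$ which does not depend on $X$, $Z$ or $\varphi$.

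Let $[Z]\in H(Z;0)$ and $[Z^p]\in H(Z^p;0)$ be the components of $\varphi^![\A^n_B]$ and $(\varphi\times\dots\times\varphi)^![\A^{np}_B]$ on $Z$ and $Z^p$. Their integrals are $x$ and $x^p$. Let $[R]\in H(R;\Lambda+\Lambda^p)$ be the component of $\Phi^![\Lambda\oplus\Lambda^p\oplus\cF]$ on $R$. Put
\[[S]=c^![R]\in H(S;\Lambda),\qquad [S']=[L]\times[Z^p]\in H(S';L).\]
Then $[S]$ is also the component of $\Phi^![\Lambda\oplus\cF]$ on $S$. Apply the evaluation isomorphism to both the source and the target of $\Phi$. This shows that, on \eqref{generic}, the class $[S]$ is the restriction of $[\Lambda]\times[Z^p]$. By Lemma~\ref{twists}(ii) and the Mayer--Vietoris sequence, there is a class
\[[M]\in H(M;\Lambda)\]
which restricts to $[S]$ on $S$ and to $\epsilon_0[S']$ on $S'$. Here $\epsilon_0\in\Z_{(p)}^\times$ is a universal constant.

Let $\tilde w=(w_1,\dots,w_r,0,0):M\to (L^m)^{\oplus(N+1)}$. By Lemma~\ref{proper} its zero scheme is proper over $B$, so we may define
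\[\mathcal I=\int\tilde w^![M]\in\pi^{(N+1)L-\Lambda}(B).\]

\begin{proposition}\label{first}
There is $\epsilon\in\Z_{(p)}^\times$, independent of $X$, $Z$ and $\varphi$, such that $\mathcal I\doteq(x+\epsilon x^p)\,\mathbf a^N$.
\end{proposition}
\begin{proof}
Let $i_0$ and $i_\infty$ be the inclusions of $M_0$ and $M_\infty$ in $M$. On their complement $\beta$ is a nowhere vanishing section of $\Lambda$, so $\mathbf a[M]$ vanishes there. By the localization sequence,
\[\mathbf a[M]=i_{0*}\alpha_0+i_{\infty*}\alpha_\infty\]
for some classes $\alpha_0$ and $\alpha_\infty$. Restricting to $S$ and applying $\beta^!$ gives $\mathbf a\alpha_0\doteq\mathbf a[M_0]$, where $[M_0]=\beta^![S]$. Restricting to $S'$ and applying $u^!$ gives $\mathbf a\alpha_\infty\doteq\mathbf a[Z^p]$. The two zero components of $\tilde w$ contribute the factor $e(L^m)^2\doteq\mathbf a^2$. Consequently
\begin{equation}\label{loc}
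\mathcal I\doteq\int w^!(\mathbf a^2[M])\doteq\mathbf a\int w^![M_0]+\epsilon'\,\mathbf a\int w^![Z^p],
\end{equation}
for a unit $\epsilon'\in\pi^0(\PP^N)_{(p)}$ independent of $X$, $Z$ and $\varphi$. Since $w$ vanishes on $M_\infty$, we have $\int w^![Z^p]\doteq\mathbf a^rx^p$.

When $\beta=c=0$, the constant term of $\Phi$ is $\varphi(f_0)$. So $M_0$ is the zero scheme of the map $\Phi':Z\times_BV\to V$ given by the other coefficients of $\Phi$, and $[M_0]=\Phi'^!([Z]\times[V])$. The push-forward of $[M_0]$ to $Z\times_BV$ is therefore $e(V)\cdot([Z]\times[V])$. This is also the push-forward of $g^!([Z]\times[V])=[Z]$ along the zero section. On $Z\times_BV$ the zero set of $w$ is the zero section, which is proper over $B$. As $w^!$ commutes with proper push-forward, we obtain
\[\int w^![M_0]=\int w^![Z]\doteq\mathbf a^rx.\]
Substitute these values in \eqref{loc}, and recall that $r+1=N$. The class $\mathbf a^N$ is pushed forward from a rational point of $\PP^N$. So a unit of $\pi^0(\PP^N)_{(p)}$ acts on it through its value at that point, which lies in $\Z_{(p)}^\times$. This gives the stated formula.
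\end{proof}

Let $[p]\in\pi^{\Lambda^p-\Lambda}(B)$ be the class of the $p$-th power map, defined in \eqref{pclass}.

\begin{proposition}\label{second}
The class $\mathcal I$ is divisible by $[p]$.
\end{proposition}
\begin{proof}
Let $\sigma=(z_0^m,\dots,z_N^m)$, a nowhere vanishing section of $(L^m)^{\oplus(N+1)}$ over $B$. Put $s=\tilde w-\sigma$. By Lemma~\ref{proper}, the zero scheme of the homotopy $\tilde w-\lambda\sigma$, $\lambda\in\A^1$, is proper over $B\times\A^1$. The zero scheme of $s$ lies in $\{w\ne0\}=S^\circ$. Hence
\[\mathcal I=\int s^![M]=\int s^![S^\circ].\]
On $S^\circ$ the map $s$ factors through the finite surjection $q$. Its zero scheme in $W$ is therefore proper over $B$, and $\mathcal I=\int s^!q_*[S^\circ]$.

Since $\pi:R^\circ\to W$ is a $\Lambda$-torsor, $[R^\circ]=\pi^!\theta$ for some $\theta\in H(W;\Lambda^p)$. By \eqref{action}, Proposition~\ref{monic} applies to $\pi$ and $c$. It gives
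\[q_*[S^\circ]=q_*c^!\pi^!\theta=[p]\cdot\theta.\]
Thus $\mathcal I\doteq[p]\cdot\int s^!\theta$.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{key}.} By Propositions~\ref{first} and~\ref{second}, $(x+\epsilon x^p)\mathbf a^N$ is divisible by $[p]$. Proposition~\ref{criterion} then shows that $x+\epsilon x^p\in J(X)$. Apply this also to $X=Z=\Spec\Fp$, with $\varphi$ the identity of $\A^n$. This framed scheme has class $1$, so $1+\epsilon\in J(\Spec\Fp)$. It follows that
\[x-x^p=(x+\epsilon x^p)-(1+\epsilon)x^p\]
lies in $J(X)$. \qed

\section{\bf Gysin maps and the transfer associated to $\mu_p$-torsors}

This section does not depend on section 2.

\subsection{Borel--Moore cohomotopy}\label{BM}
Fix a base scheme $B$. For a virtual vector bundle $\xi$ on $B$, let $\Th(\xi)\in\SH(B)$ be its Thom spectrum. For $f:Y\to B$, put
\[\pi^\xi(B)=[\one_B,\Th(\xi)]_{(p)},\qquad H(Y;\xi)=[f_!\one_Y\wedge\Th(\xi),\one_B]_{(p)}.\]
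Thus $H(B;\xi)=\pi^{-\xi}(B)$. The zero section of a vector bundle $V$ defines its Euler class $e(V)\in\pi^V(B)$. The six functor formalism provides external products and the following operations: see \cite[\S 2]{DJK}. All the vector bundles below come from $B$, and $Y$ may be singular.

\begin{enumerate}[\rm(a)]
\item There are push-forwards along proper maps and restrictions to open subschemes. Push-forward to $B$ is written $\int$. There are localization and Mayer--Vietoris exact sequences.
\item If $\pi:Y'\to Y$ is a torsor under a vector bundle $V$, there is a pull-back isomorphism $\pi^!:H(Y;\xi)\to H(Y';\xi+V)$. We write $[V]\in H(V;V)$ for the pull-back of $1$. It is the purity isomorphism $f_!\one_V\wedge\Th(V)\simeq\one_B$.
\item Let $s:Y\to V$ be a map over $B$, with zero scheme $Y_s$. Cap product with the pull-back of the Thom class gives $s^!:H(Y;\xi)\to H(Y_s;\xi-V)$. The push-forward of $s^!\alpha$ to $Y$ is $e(V)\alpha$. One has $(s,s')^!=s'^!s^!$. If $s:V\times_BY\to V$ is the projection, then $s^!([V]\times\alpha)=\alpha$.
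\end{enumerate}
These operations commute with one another, with base change and with multiplication by classes on $B$. Base change from $B\times\A^1$ and homotopy invariance give the following.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item Let $Y\to W$ and $s:Y\times\A^1\to V$ be maps over $B$, and assume that the zero scheme of $s$ is proper over $W\times\A^1$. Then $s_0^!\alpha$ and $s_1^!\alpha$ have the same push-forward to $W$.
\end{enumerate}

\begin{lemma}\label{twists}
Let $B=\PP^N$.
\begin{enumerate}[\rm(i)]
\item For $m>0$ prime to $p$, there is a $p$-local equivalence $\Th(L^m)\simeq\Th(\Lambda)$ taking $e(L^m)$ to $e(\Lambda)$. It is compatible with the inclusions $\PP^N\subset\PP^{N+1}$.
\item Identify $L-0$ with $\Lambda-0$ by inversion, and $\Th(L)$ with $\Th(\Lambda)$ by (i). Then the restrictions of $[\Lambda]$ and $[L]$ differ by a constant $\epsilon_0\in\Z_{(p)}^\times$.
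\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $m$-th power map $\Th(L)\to\Th(L^m)$ preserves zero sections. Zariski locally it is an element of $\GW(\Fp)$ of rank $m$, so it is a $p$-local equivalence.

The projective bundle of $\cO\oplus\Lambda$ has disjoint sections $s_0$ and $s_\infty$, with normal bundles $\Lambda$ and $L$. Its quotient by $s_\infty$ is $\Th(\Lambda)$, and its quotient by $s_0$ is $\Th(L)$. Stably, both quotients identify with the fiber of the projection to $\one_B$. The two Euler classes become $s_0-s_\infty$ and $s_\infty-s_0$, and a change of sign gives the required equivalence.

(ii) By purity, $H(\Lambda-0;\Lambda)$ is free of rank one over $\pi^0(E_N)_{(p)}$, and both classes are generators. Their ratio is a unit, which is the restriction of the corresponding unit on $E_{N+1}$. The inclusion $E_N\to E_{N+1}$ is $\A^1$-homotopic to a constant map. So this unit comes from $\GW(\Fp)_{(p)}=\Z_{(p)}$.
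\end{proof}

Let $B$ now be a scheme over $\PP^N$. The zero scheme of $\rho:\Lambda\to\Lambda^p$, $v\mapsto v^p$, is finite over $B$. We define
\begin{equation}\label{pclass}
[p]=\int\rho^![\Lambda]\in\pi^{\Lambda^p-\Lambda}(B).
\end{equation}

\begin{proposition}\label{monic}
Let $\pi:T\to W$ be a $\Lambda$-torsor over $B$. Let $\beta:W\to\Lambda$ and $c:T\to\Lambda^p$ be maps over $B$ such that
\[c(v\cdot y)=c(y)+v^p-\beta^{p-1}v.\]
Then the projection $q:\{c=0\}\to W$ is finite, and $q_*c^!\pi^!\theta=[p]\cdot\theta$ for all $\theta\in H(W;\xi)$.
\end{proposition}
\begin{proof}
Pull-back along $\pi$ is an isomorphism, and it commutes with all the operations in the formula. So we may base change along $\pi$ and assume that $T=\Lambda\times_BW$. Then $c=v^p-\beta^{p-1}v+c_0$ for some $c_0:W\to\Lambda^p$. The homotopy
\[v^p+\lambda(c_0-\beta^{p-1}v),\qquad\lambda\in\A^1,\]
consists of monic polynomials, so its zero scheme is finite over $W\times\A^1$. By (d) we may replace $c$ by $v^p$. Since $\pi^!\theta=[\Lambda]\times\theta$, the formula now follows from \eqref{pclass}.
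\end{proof}

\subsection{The definition of the transfer}
For $f:Y\to\PP^N$, write $C(Y)=f_!\one_Y\in\SH(\PP^N)$. Pull-back along the finite map $\rho$ gives a commutative square
\[\begin{CD}
C(B_N) @>>> C(\Lambda^p)\simeq\Th(-\Lambda^p)\\
@V{\rho^*}VV @VV{\rho^*}V\\
C(E_N) @>>> C(\Lambda)\simeq\Th(-\Lambda).
\end{CD}\]
The reduced preimage of the zero section under $\rho$ is the zero section. By localization, the induced map on horizontal cofibers is thus the identity of $\one_{\PP^N}$. So the square is homotopy cartesian.

After localizing at $p$, the right vertical map is $[p]$. Indeed, by (b) the class $\rho_*[\Lambda]$ is a multiple of $[\Lambda^p]$. Applying (c) to the identity map of $\Lambda^p$ shows that the multiplier is $\int\rho^![\Lambda]$.

The invariant vector fields trivialize the vertical tangent bundles of the $\Gm$-torsors $E_N$ and $B_N$. Let $\gamma:\PP^N\to\Spec\Fp$ be the structure map. Applying $\Sigma^{2,1}\gamma_\sharp$ and purity, we obtain a homotopy cartesian square in $\SH(\Fp)$:
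\begin{equation}\label{square}
\begin{CD}
\Si_+B_N @>>> \gamma_\sharp\Th(\cO-\Lambda^p)\\
@VVV @VVV\\
\Si_+E_N @>>> \gamma_\sharp\Th(\cO-\Lambda).
\end{CD}
\end{equation}

\begin{definition}\label{def.transfer}
The {\it transfer} on $B_N$ is the left vertical map of \eqref{square}, followed by the projection $\Si_+E_N\to\one$. By base change these maps are compatible as $N$ varies. We let $\tau_+:\Si_+\Bmu\to\one$ be a map restricting to them, and use the same name for its base change to $k$.
\end{definition}

Any two choices of $\tau_+$ induce the same map on classes defined on a compact object. The restriction of $\tau_+$ to the base point is a Gysin push-forward along the degree $p$ map $\mu_p\to\Spec\Fp$, and so it has rank $p$.

\begin{proposition}\label{criterion}
Let $X$ be a smooth $\Fp$-scheme and let $y\in\pi^0(X)_{(p)}$. Suppose that for some $N$ the class
\[y\cdot e(\Lambda)^N\in\pi^{N\Lambda}(\PP^N\times X)\cong\pi^{(N+1)L-\Lambda}(\PP^N\times X)\]
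is divisible by $[p]$. Then $y$ lies in the image of $[\Si_+X,\Si_+\Bmu]_{(p)}$ under $\tau_+$.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the tangent bundle of $\PP^N$, so that $\mathcal T+\cO=(N+1)L$ by the Euler sequence. Since $\gamma$ is smooth and proper, $\gamma_\sharp\simeq\gamma_*(\Th(\mathcal T)\wedge-)$. On $p$-local maps from $\Si_+X$, the right vertical arrow of \eqref{square} therefore becomes
\[[p]:\pi^{(N+1)L-\Lambda^p}(\PP^N\times X)\to\pi^{(N+1)L-\Lambda}(\PP^N\times X).\]
Let $\iota:\one\to\Si_+E_N$ be given by the point $(1,0,\dots,0)$. Its composite with the bottom arrow of \eqref{square} is the inclusion of the fiber over $o=[1:0:\dots:0]$. Under duality this is the image of a generator of the cohomology of $\PP^N$ with supports in $o$, which is a free $\Z_{(p)}$-module of rank one. The same is true of $e(\Lambda)^N$, because the section $(z_1,\dots,z_N)$ of $L^{\oplus N}$ vanishes only at $o$, and does so transversally.

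The hypothesis thus says that the image of $\iota\circ y$ in the lower right corner of \eqref{square} lifts to the upper right corner. As the square is homotopy cartesian, $\iota\circ y$ lifts to $\Si_+B_N$. The transfer of this lift is $y$.
\end{proof}

\subsection{The cells of $\Bmu$}
\begin{proposition}\label{cells}
Over any field of characteristic $p$, the spectrum $\Si\Bmu$ is the colimit of a sequence $0=F_0\to F_1\to\cdots$ with $F_i/F_{i-1}\simeq\Sigma^{2i-1,i}\one/p$. Consequently:
\begin{enumerate}[\rm(i)]
\item every map from a compact spectrum to $\Si\Bmu$ is killed by a power of $p$;
\item each group $\pi_{a,b}(\Si\Bmu)$ has bounded exponent, and is killed by $p$ if $a=b$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $\rho$ induces a map between the cofiber sequences
\[\Si_+E_N\to\Si_+\PP^N\to\gamma_\sharp\Th(\Lambda)\quad\mbox{and}\quad\Si_+B_N\to\Si_+\PP^N\to\gamma_\sharp\Th(\Lambda^p),\]
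which is the identity in the middle. Let $F_{N+1}$ be the fiber of $\gamma_\sharp\Th(\Lambda)\to\gamma_\sharp\Th(\Lambda^p)$. It is also the cofiber of $\Si_+E_N\to\Si_+B_N$. The colimit of the $E_N$ is contractible, so the colimit of the $F_N$ is $\Si\Bmu$.

The inclusion of $\PP^{N-1}$ in the complement of a point of $\PP^N$ is an $\A^1$-equivalence. By purity, $F_{N+1}/F_N$ is therefore the fiber of the self-map of $\Sigma^{2N+2,N+1}\one$ induced by $v\mapsto v^p$. This map is an element of $\GW(\Fp)$ of rank $p$, and so is $p$ times a unit by (F1). This proves the first assertion.

Statement (i) follows because $p^2$ kills $\one/p$. By (F1), $\pi_{a,b}(F_i/F_{i-1})=0$ for $i>a-b+1$, which gives the bounded exponent. If $a=b$, only $F_1$ contributes, and $\pi_{b,b}(F_1)=\pi_{b-1,b-1}(\one)/p$.
\end{proof}

\begin{thebibliography}{EHK+21}

\bibitem[BEH+]{BEH} T. Bachmann, E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, {\it On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique {\bf 5} (2021), Art. 9.

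\bibitem[BHo]{BHo} T. Bachmann and M. J. Hopkins, {\it Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[BH]{BH} T. Bachmann and M. Hoyois, {\it Norms in motivic homotopy theory}, Ast\'erisque {\bf 425} (2021).

\bibitem[Bal]{Bal} W. Balderrama, {\it Kahn--Priddy theorems via the norm}, arXiv:2604.12679.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, {\it Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem[DJK]{DJK} F. D\'eglise, F. Jin and A. A. Khan, {\it Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. {\bf 23} (2021).

\bibitem[EHK+20]{EHK2} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, {\it Framed transfers and motivic fundamental classes}, J. Topol. {\bf 13} (2020).

\bibitem[EHK+21]{EHK1} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, {\it Motivic infinite loop spaces}, Camb. J. Math. {\bf 9} (2021).

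\bibitem[EK]{EK} E. Elmanto and A. A. Khan, {\it Perfection in motivic homotopy theory}, Proc. London Math. Soc. {\bf 120} (2020).

\bibitem[Hor]{Hor} J. Hornbostel, {\it Some comments on motivic nilpotence}, Trans. Amer. Math. Soc. {\bf 370} (2018).

\bibitem[Hoy]{Hoy} M. Hoyois, {\it A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. {\bf 14} (2014).

\bibitem[KP]{KP} D. S. Kahn and S. B. Priddy, {\it Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. {\bf 78} (1972).

\bibitem[Mo05]{Mo05} F. Morel, {\it The stable $\A^1$-connectivity theorems}, K-Theory {\bf 35} (2005).

\bibitem[Mo12]{Mo12} F. Morel, {\it $\A^1$-algebraic topology over a field}, Lecture Notes in Math. {\bf 2052}, Springer, 2012.

\bibitem[MV]{MV} F. Morel and V. Voevodsky, {\it $\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES {\bf 90} (1999).

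\bibitem[PRY]{PRY} Q. Posva, L. R\"osler and T. Yasuda, {\it On linear $\alpha_p$-quotients}, arXiv:2603.07152.

\bibitem[Qu]{Qu} D. Quillen, {\it Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. {\bf 7} (1971).

\bibitem[Seg]{Seg} G. Segal, {\it Operations in stable homotopy theory}, in: New developments in topology, London Math. Soc. Lecture Note Ser. {\bf 11}, 1974.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, {\it Sch\'emas en groupes I}, Lecture Notes in Math. {\bf 151}, Springer, 1970.

\bibitem[TO]{TO} J. Tate and F. Oort, {\it Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 3} (1970).

\end{thebibliography}

\end{document}
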